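\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\II}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\Dsg}{D_{\mathrm{sg}}}

\title{Singularity categories of contracted rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

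\begin{document}

\begin{abstract}
We show that the dg singularity category does not determine a complete normal
isolated singularity of given dimension, even up to finitely many
possibilities. In every dimension $d\ge 2$ it is constant on families with
arbitrarily many moduli. The singularities in question are obtained by
contracting a tree of rational curves with ample conormal bundle. We prove
that their singularity categories depend only on $d$, the tree, and the degrees
of the bundle. The reason is that all higher products on the Ext-algebra of the
components can be removed. We also classify the cones over smooth varieties of
minimal degree up to singular equivalence.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a complete local algebra over an algebraically closed field $k$,
with an isolated singularity. Its singularity category $\Dsg(R)$ is the quotient
of the bounded derived category of finitely generated modules by the perfect
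complexes (see \cite{Bu}, \cite{O}). We regard it as a $k$-linear dg category.
This paper concerns the problem of deciding when two such rings have
equivalent singularity categories.

For complex hypersurfaces the problem is solved. Hua and Keller \cite{HK}
proved that $\Dsg(R)$ determines $R$ among the hypersurfaces of the same
dimension. Kalck \cite{K2} proved that if $R$ is Gorenstein, then any
equivalence with a ring of a different dimension is accounted for by Kn\"orrer
periodicity \cite{Kn}. Much less is known for other rings. The surface
singularity $\frac1e(1,1)$ has the same triangulated singularity category as
$\C[z_1,\dots,z_{e-1}]/(z_1,\dots,z_{e-1})^2$. This is due to D.~Yang,
Kawamata \cite{Kaw} and Kalck--Karmazyn \cite{KK}. Kalck \cite{K1} found one
more equivalence, between the threefold $\frac12(1,1,1)$ and the surface
$\frac14(1,1)$. These results leave two questions, which to our knowledge have
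been open. Does the theorem of Hua and Keller extend to all normal isolated
singularities of a given dimension, at least up to finite ambiguity? And are
there equivalences between isolated singularities of dimension greater than
three other than those of Kn\"orrer?

We answer the first question in the negative and the second in the positive.
Suppose that $\Spec R$ has a resolution whose exceptional locus is a nodal tree
$C$ of smooth rational curves with ample conormal bundle. Our main result,
theorem \ref{main}, says that $\Dsg(R)$ depends only on $\dim R$, on the dual
graph of $C$, and on the degrees of the conormal bundle on the components.
The positions of the nodes, the splitting type of the bundle and the higher
neighbourhoods of $C$ are all forgotten. By moving the nodes we obtain, in each
dimension $d\ge2$, families with any number of moduli and a single singularity
category (theorem \ref{moduli}). For irreducible $C$ we also prove the
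converse: the category remembers the dimension and the degree
(theorem \ref{irred}).

The proof starts by recovering $\Dsg(R)$ from the derived endomorphism algebra
$B$ of the sheaves $\OO_{C_i}(-1)$, where the $C_i$ are the components of $C$.
This step uses the tilting bundle of Van den Bergh \cite{VdB} and follows the
approach of Kalck--Yang \cite{KY} and Booth \cite{Bo}. The new step is the
computation of $B$. Ampleness allows us to represent all classes of positive
degree by cocycles supported at single points of $C$. Cocycles supported at
different points have product zero on the cochain level. Hence there are no
higher products in which the moduli could be stored.

The rings in our families are not Gorenstein, and we prove nothing about
reconstruction within the class of Gorenstein rings. We also do not decide
whether $\Dsg(R)$ determines the dual graph when $C$ is reducible.

Conventions: The field $k$ has arbitrary characteristic, except in section
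\ref{mindeg}. Quotients of dg categories are dg quotients, and an equivalence
of dg categories means a $k$-linear quasi-equivalence. The thick subcategory
generated by $X$ is denoted by $\langle X\rangle$. We write $ba$ for $b\circ a$.
For a point $p$, or an ideal $\mathfrak a$, the functor of sections with the
corresponding support is denoted by $\Gamma_p$, or $\Gamma_{\mathfrak a}$.
It preserves injective objects.

\section{Contractions and their singularity categories}

\subsection{Ample contractions}

By a \emph{rational tree} we mean a connected nodal curve whose components are
isomorphic to $\PP^1$ and whose dual graph is a tree.

\begin{defi}
Let $(R,\m)$ be a complete noetherian normal local $k$-algebra with residue
field $k$, of dimension $d\ge2$. An \emph{ample contraction} is a projective
birational morphism $f:Y\to\Spec R$, with $Y$ regular and integral, such that
\begin{enumerate}
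\item[(i)] $f$ is an isomorphism over the complement of $\m$;
\item[(ii)] $C=f^{-1}(\m)_{\rm red}$ is a rational tree, with components
$C_1,\dots,C_n$;
\item[(iii)] the restriction of the conormal bundle $E=\II_C/\II_C^2$ to each
$C_i$ is a sum of line bundles of positive degree.
\end{enumerate}
The \emph{type} of $f$ consists of $d$ and the dual graph of $C$, with the
vertices labelled by $e_i=\deg E|_{C_i}$.
\end{defi}

The curve $C$ is a local complete intersection in $Y$. Hence $E$ is locally
free of rank $d-1$, and $\II_C^m/\II_C^{m+1}=\Sym^mE$.

\begin{lem}\label{vanish}
(a) Let $F$ be a vector bundle on a rational tree $C$. Assume that each
$F|_{C_i}$ is a sum of line bundles of degree $\ge0$, except that on one
component the degree $-1$ is also allowed. Then $H^1(C,F)=0$.

(b) For an ample contraction and a line bundle $L$ on $Y$ with $L|_C$ as in (a),
one has $H^{>0}(Y,L)=0$. In particular $R\Gamma(Y,\OO_Y)=R$.

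(c) For an ample contraction one has $\m\OO_Y=\II_C$.
\end{lem}

\begin{proof}
(a) Order the components so that $C_1$ is the distinguished one and each later
$C_i$ meets the union of the earlier ones in one point $p_i$. Then $F$ has a
filtration with quotients $F|_{C_1}$ and $F|_{C_i}(-p_i)$, $i>1$. None of them
has $H^1$.

(b) Apply (a) to $L\otimes\Sym^mE$ and use the theorem on formal functions.
The equality $H^0(Y,\OO_Y)=R$ holds because $R$ is normal.

(c) The bundle $E$ is globally generated. At a smooth point $q$ this follows
from (a) applied to $E(-q)$. At a node apply the same argument to the two
subtrees meeting there. As in (b) we have $H^1(Y,\II_C^2)=0$, so
$\m=H^0(Y,\II_C)$ surjects onto $H^0(C,E)$. All closed points of $Y$ lie on
$C$, so Nakayama's lemma finishes the proof.
\end{proof}

\subsection{The tilting bundle}

We use the following result of \cite[sections 3.2--3.5]{VdB}. It holds for any
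projective morphism to $\Spec R$ with fibres of dimension $\le1$ and
$R\Gamma(Y,\OO_Y)=R$. There are line bundles $L_i$ with
$\deg L_i|_{C_j}=\delta_{ij}$. If $M_i$ is the extension of $L_i$ by a trivial
bundle given by a minimal set of generators of $H^1(Y,L_i^{-1})$, then
$\OO_Y\oplus\bigoplus_iM_i^\vee$ is a tilting bundle.

In our case $M_i=L_i$ by lemma \ref{vanish}. Put
$$P_i=L_i^{-1},\qquad S_i=\OO_{C_i}(-1),\qquad P=\bigoplus_iP_i,\qquad
S=\bigoplus_iS_i.$$
Then
\begin{equation}\label{dual}
\RHom(\OO_Y,S_j)=0,\qquad \RHom(P_i,S_j)=k^{\delta_{ij}}.
\end{equation}
Let $A=\End(\OO_Y\oplus P)$, so that $D^b(Y)\simeq D^b(A)$. Since $Y$ is regular
and $R$ is complete, every object of $D^b(Y)$ is obtained from $\OO_Y$ and the
$P_i$ by shifts and cones.

Let $\epsilon\in A$ be the projector onto $\OO_Y$. Then $\epsilon A\epsilon=R$,
and $Rf_*$ corresponds to the exact functor $M\mapsto M\epsilon$. This functor
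identifies finitely generated $R$-modules with the Serre quotient of finitely
generated $A$-modules by the modules over $\bar A=A/A\epsilon A$. The algebra
$\bar A$ is supported at $\m$, so it is finite-dimensional. By \eqref{dual} its
simple modules correspond to the $S_i$. For a Serre subcategory $\mathcal C$
of an abelian category $\mathcal A$ one has
$D^b(\mathcal A/\mathcal C)=D^b(\mathcal A)/D^b_{\mathcal C}(\mathcal A)$
(see \cite[Theorem 3.2]{M}). Therefore $D^b(R)=D^b(Y)/\langle S\rangle$, and
\begin{equation}\label{quot}
\Dsg(R)\simeq\QQ/\langle S\rangle,\qquad\text{where }
\QQ=D^b(Y)/\langle\OO_Y\rangle.
\end{equation}

\subsection{Koszul duality}

Consider the dg algebras
$$B=\RHom_Y(S,S),\qquad G=\Hom_\QQ(P,P).$$
Both contain the algebra $K=k^n$ spanned by the projectors onto the summands.
Quasi-isomorphisms are required to respect $K$.

\begin{prop}\label{koszul}
The dg category $\Dsg(R)$ is determined up to equivalence by the
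quasi-isomorphism class of $B$. More precisely:

(a) $\QQ$ is the category of dg $G$-modules obtained from the $n$ summands of
$G$ by shifts and cones, and $\langle S\rangle$ consists of the objects with
finite-dimensional total cohomology;

(b) there is a unique, up to quasi-isomorphism, dg $B$-module $k_i$ whose
cohomology is the $i$th summand of $K$ placed in degree $0$, and $G$ is
opposite to $\RHom_B(\bigoplus k_i,\bigoplus k_i)$.
\end{prop}

\begin{proof}
By Neeman's localization theorem \cite{N}, $\QQ$ embeds fully faithfully into
the right orthogonal of $\OO_Y$ in the unbounded derived category of
quasi-coherent sheaves. The embedding is $X\mapsto\Cone(Lf^*Rf_*X\to X)$. Hence,
as a complex,
$$G\simeq\Cone\bigl(H^0(Y,P)\otimes^L_RH^0(Y,P^\vee)\to\End(P)\bigr).$$
So $H^{>0}(G)=0$ and $H^0(G)=\bar A$. Each $H^m(G)$ is a finitely generated
$R$-module supported at $\m$, hence is finite-dimensional.

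The $P_i$ generate $\QQ$ under shifts and cones, so $\Hom_\QQ(P,-)$ embeds $\QQ$
into $D(G)$ with the stated image. By \eqref{dual}, morphisms into $S$ are the
same in $\QQ$ and in $D^b(Y)$, and the $S_i$ go to the simple $H^0(G)$-modules.
Since $H^{>0}(G)=0$, a dg module with finite-dimensional cohomology is an
iterated extension of shifts of these. This proves (a).

The algebra $H^*(B)$ equals $K$ in degree $0$ and vanishes in negative degrees.
Pass to strictly unital minimal $A_\infty$-models. An operation
$m_{l+1}(b_1,\dots,b_l,-)$ with all $\deg b_s\ge1$ raises degrees, so it vanishes
on a module concentrated in degree $0$. This gives the uniqueness of $k_i$.

The contravariant functor $F=\RHom_G(-,S)$ from $D(G)$ to $D(B)$ sends $P_i$ to
$k_i$ and $S$ to $B$. Thus the natural map
$$\RHom_G(P,M)\to\RHom_B(FM,FP)$$
is a quasi-isomorphism for $M\in\langle S\rangle$. In particular this holds for
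$M=\tau_{\ge-m}P$. Now $P$ is the homotopy limit of these truncations. Also $FP$
is the homotopy colimit of the $F(\tau_{\ge-m}P)$, because $F(\tau_{<-m}P)$ has
cohomology only in degrees $>m$. So the map is a quasi-isomorphism for $M=P$,
which proves (b). The first assertion follows from (a), (b) and \eqref{quot}.
\end{proof}

\section{The dg algebra of the exceptional curve}

\subsection{The Ext groups}\label{extsec}

At a node $p=C_i\cap C_j$ choose regular parameters $x,y,z_1,\dots,z_{d-2}$ of
$\OO_{Y,p}$ such that $C_i$ has ideal $(y,z)$ and $C_j$ has ideal $(x,z)$.
Let $N_i$ be the normal bundle of $C_i$ in $Y$. Near $p$ it has the basis
$\theta_y,\theta_1,\dots,\theta_{d-2}$ dual to $y,z_1,\dots,z_{d-2}$. We denote
by $\Lambda$ the exterior algebra on $\theta_1,\dots,\theta_{d-2}$, with
generators of degree $1$, and by $\theta^J$ its monomial basis.

Put $N_i'=E^\vee|_{C_i}$. Since $C$ has ideal $(xy,z)$ at $p$, the bundle $N_i'$
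is obtained from $N_i$ by adjoining the section $\theta_y/x$ at each node on
$C_i$. Ampleness of $E$ gives $H^0(\bigwedge^lN_i')=0$ for $l\ge1$. Hence also
$H^0(\bigwedge^lN_i)=0$, and there is an exact sequence
\begin{equation}\label{seq}
0\to\bigoplus_{p}\ \bigoplus_{|J|=l-1}k\cdot\theta^J\theta_y/x\to
H^1(C_i,{\textstyle\bigwedge^l}N_i)\to H^1(C_i,{\textstyle\bigwedge^l}N_i')\to0.
\end{equation}
Here $p$ runs over the nodes on $C_i$, and the first map sends a polar part to
its cohomology class. By Riemann--Roch the last space has dimension
\begin{equation}\label{wl}
w_l(d,e_i)=e_i\binom{d-2}{l-1}-\binom{d-1}{l}.
\end{equation}
The local Ext sheaves of $S_i$ with itself are the $\bigwedge^lN_i$. Therefore
\begin{equation}\label{exts}
\Hom(S_i,S_i)=k,\qquad
\Ext^{l+1}(S_i,S_i)=H^1(C_i,{\textstyle\bigwedge^l}N_i)\quad(l\ge0).
\end{equation}

We now define a graded algebra which depends only on the type. For a node
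$p=C_i\cap C_j$ let $Z^0_p$ be the algebra without unit with basis $a,b,ba,ab$.
Here $a$ goes from the vertex $i$ to the vertex $j$, $b$ goes back, both have
degree $1$, and $aba=bab=0$. Let $Z_p=\Lambda\otimes Z_p^0$ be the graded tensor
product. For a vertex $i$ let $V_i$ be a graded space of loops at $i$, of
dimension $w_l(d,e_i)$ in degree $l+1$ for $1\le l\le d-1$. Put
$$H=K\oplus\bigoplus_pZ_p\oplus\bigoplus_iV_i.$$
Apart from the action of $K$, the only nonzero products are those within a
single $Z_p$.

\subsection{Formality}

\begin{thm}\label{main}
For every ample contraction $Y\to\Spec R$, the dg algebra $B$ is
quasi-isomorphic to $H$ with zero differential. Consequently, if $R$ and $R'$
admit ample contractions of the same type, then the dg categories $\Dsg(R)$ and
$\Dsg(R')$ are equivalent.
\end{thm}

The proof rests on two lemmas. The first realizes $Z_p$ by cochains supported
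at the node $p$. The second realizes $V_i$ at a smooth point.

\begin{lem}\label{node}
Let $p=C_i\cap C_j$ and $O=\OO_{Y,p}$. There exist
\begin{itemize}
\item bounded complexes $I_i^p$, $I_j^p$ of injective $O$-modules,
quasi-isomorphic to $O/(y,z)$ and $O/(x,z)$;
\item a dg algebra without unit $\widetilde Z_p$, with a quasi-isomorphism
$\widetilde Z_p\to Z_p$;
\item a homomorphism of dg algebras
$\widetilde Z_p\to\Hom_O(I^p,\Gamma_pI^p)$, where $I^p=I_i^p\oplus I_j^p$.
\end{itemize}
These maps respect the vertices $i$ and $j$. On cohomology, the elements
$\theta^Ja$ and $\theta^Jb$ go to bases of $\Ext^*(S_i,S_j)$ and
$\Ext^*(S_j,S_i)$. The element $\theta^Jba$ goes to
$\pm\theta^J\theta_y/x\in H^1_p(\bigwedge^{|J|+1}N_i)$, and symmetrically for
$\theta^Jab$.
\end{lem}

\begin{proof}
We first treat the variables $x,y$. Let $T_i$ and $T_j$ be bounded injective
resolutions of $O/y$ and $O/x$. Put $T=T_i\oplus T_j$ and
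$$D=\Hom_O(T,\Gamma_{(x,y)}T).$$
This is a dg ideal in $\End(T)$. The only cohomology of $\Gamma_{(x,y)}T_i$ is
the module $Q_i=(O/y)[x^{-1}]/(O/y)$, in degree $1$. Likewise
$\Gamma_{(x,y)}T_j$ has cohomology $Q_j=(O/x)[y^{-1}]/(O/x)$. So
$$H^m(D)=\Ext^{m-1}_O(O/y\oplus O/x,\ Q_i\oplus Q_j).$$
Each off-diagonal part is $O/(x,y)$, in degree $1$. The diagonal parts are
$Q_i$ and $Q_j$, each occurring in degrees $1$ and $2$. In particular
$H^{\ge3}(D)=0$.

Choose cocycles $a,b\in D^1$ representing the maps
$$O/y\to Q_j,\ \ 1\mapsto1/y,\qquad\text{and}\qquad O/x\to Q_i,\ \ 1\mapsto1/x.$$
The image of $a$ in $\Ext^1(O/y,O/x)=O/(x,y)$ is $\pm1$. Hence $ba$ represents
$\pm1/x\in Q_i=\Ext^1(O/y,Q_i)$, and similarly $ab$ represents $\pm1/y$.

Choose a complement $U$ to the cocycles in $D^2$, compatible with the vertices.
Since $H^{\ge3}(D)=0$, the subcomplex $D'=U\oplus D^{\ge3}$ is acyclic. The
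subspace
$$\widetilde Z^0=ka\oplus kb\oplus k\,ba\oplus k\,ab\oplus D'$$
is a dg subalgebra of $D$, because every product of its homogeneous elements
either has degree $\ge3$ or is a combination of $ab$ and $ba$. It contains $D'$
as an acyclic ideal, with quotient $Z_p^0$. We put
$\widetilde Z_p=\Lambda\otimes\widetilde Z^0$.

Now let $\mathcal K$ be the Koszul complex of $z_1,\dots,z_{d-2}$ over $O$. The
contraction operators define a homomorphism of dg algebras
$\Lambda\to\End(\mathcal K)$, so $\widetilde Z_p$ acts on $\mathcal K\otimes T$.
Put $\mathfrak c=(xy,z)$ and
$$I^p_i=\Gamma_{\mathfrak c}(\mathcal K\otimes T_i),\qquad
I^p_j=\Gamma_{\mathfrak c}(\mathcal K\otimes T_j).$$
The cohomology of $\mathcal K\otimes T$ is $O/(y,z)\oplus O/(x,z)$, which is
killed by $\mathfrak c$. So the inclusion $I^p\subset\mathcal K\otimes T$ is a
quasi-isomorphism of bounded complexes of injectives, hence a homotopy
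equivalence. The action of $\widetilde Z_p$ maps $I^p$ into
$\Gamma_{\mathfrak c}\Gamma_{(x,y)}(\mathcal K\otimes T)=\Gamma_pI^p$. This is
the required homomorphism.

To compute it on cohomology, use the homotopy equivalence to replace
$\Hom(I^p,\Gamma_pI^p)$ by
$$\Hom(\mathcal K\otimes T,\ \mathcal K\otimes\Gamma_{(x,y)}T)
=\End(\mathcal K)\otimes_OD.$$
The sequence $z$ is regular on $O/(x,y)$, on $Q_i$ and on $Q_j$. So the
cohomology of this complex is $\Lambda\otimes H^*(D)/(z)H^*(D)$, and a cocycle
$\theta^J\otimes\phi$ has class $\theta^J\otimes[\phi]$. The off-diagonal parts
therefore have bases $\theta^Ja$ and $\theta^Jb$. They compute $\Ext^*(S_i,S_j)$
and $\Ext^*(S_j,S_i)$, since the local Ext sheaves are supported at $p$.
Finally, $Q_i/(z)Q_i=H^1_p(\OO_{C_i})$, and the copy of $Q_i$ in $H^2(D)$ is the
coefficient of $\theta_y$. This gives the formula for $\theta^Jba$.
\end{proof}

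\begin{lem}\label{smooth}
Let $q\in C_i$ be a smooth point of $C$. Let $I$ be a bounded below complex of
injective quasi-coherent sheaves, quasi-isomorphic to $S_i$. Then every
homogeneous class in $\Ext^{>0}(S_i,S_i)$ is represented by a cocycle
$\phi\in\End(I)$ whose image lies in $\Gamma_qI$ and which vanishes on
$\Gamma_qI$.
\end{lem}

\begin{proof}
The cohomology of $\Hom(I,\Gamma_qI)$ in degree $l+1$ is
$H^1_q(\bigwedge^lN_i)$. It surjects onto $H^1(C_i,\bigwedge^lN_i)$ because
$C_i\setminus q$ is affine. By \eqref{exts} our class is represented by a
cocycle $\phi:I\to\Gamma_qI$.

The induced endomorphism of the stalk $I_q$ defines a torsion element of the
free $\OO_{C_i,q}$-module $\bigwedge^*(N_i)_q$. So it is the coboundary of some
$h\in\End(I_q)$. The map $h$ preserves $\Gamma_qI$. The terms of $\Gamma_qI$ are
injective, so $h|_{\Gamma_qI}$ extends to a graded map $h':I\to\Gamma_qI$. The
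cocycle $\phi-dh'$ has the required properties.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Choose injective resolutions $I_i$ of the $S_i$. We first arrange that for each
node $p\in C_i$ the complex $I_i^p$ of lemma \ref{node} is a direct summand of
the stalk $(I_i)_p$, with contractible complement. There is a homotopy
equivalence $I_i^p\to(I_i)_p$. Add to $I_i$ the direct image, from
$\Spec\OO_{Y,p}$, of the cone of the identity of $I_i^p$. This is a contractible
complex of injectives, and with it the homotopy equivalence can be made
termwise split injective. Its cokernel is then contractible, so it splits as a
map of complexes. Doing the same for the other nodes does not destroy this
splitting.

Put $I=\bigoplus I_i$, so that $B=\End(I)$. For a closed point $p$ consider the
dg ideal
$$B_p=\Hom(I,\Gamma_pI)=\Hom_{\OO_{Y,p}}(I_p,\Gamma_pI)\subset B.$$
There are no nonzero maps between sheaves supported at different points. Hence
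\begin{equation}\label{disj}
B_pB_q=0\qquad\text{for }p\ne q.
\end{equation}
For a node $p$, extend endomorphisms of $I^p$ by zero on the complement. Lemma
\ref{node} then gives a homomorphism of dg algebras $\widetilde Z_p\to B_p$.

For each $i$ choose a point $q_i\in C_i$ which is not a node. By \eqref{wl} and
\eqref{exts} we can identify $V_i$ with a graded complement, in
$\Ext^{>0}(S_i,S_i)$, to the images of the first maps in \eqref{seq}. Represent
a basis of $V_i$ by cocycles as in lemma \ref{smooth}. We get a map
$V_i\to B_{q_i}$ such that any two elements of the image have product zero.

By \eqref{disj} these maps combine into a homomorphism of dg algebras
$$\widetilde H=K\oplus\bigoplus_p\widetilde Z_p\oplus\bigoplus_iV_i\to B,$$
where $\widetilde H$ is defined like $H$, with $\widetilde Z_p$ in place of
$Z_p$. We check that it is a quasi-isomorphism for each pair of vertices
$(i,j)$. If $C_i$ and $C_j$ are disjoint, both sides are acyclic. If they meet
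in a node, use lemma \ref{node}. If $i=j$, the same lemma shows that the nodes
on $C_i$ contribute exactly a basis of the first term of \eqref{seq}, and $V_i$
was chosen as its complement.

The projection $\widetilde H\to H$ is also a quasi-isomorphism. This proves the
first assertion, and the second follows from proposition \ref{koszul}.
\end{proof}

\section{Application to singular equivalences}

\subsection{Families with moduli}

\begin{thm}\label{moduli}
Let $d\ge2$ and $s\ge4$. To every set $\Sigma\subset\PP^1(k)$ of $s$ points one
can attach a complete normal isolated singularity $R_\Sigma$ of dimension $d$
such that

(a) the dg categories $\Dsg(R_\Sigma)$ are all equivalent;

(b) if the $k$-algebras $R_\Sigma$ and $R_{\Sigma'}$ are isomorphic, then
$\Sigma$ and $\Sigma'$ are projectively equivalent.

\noindent
Thus a single singularity category is shared by singularities with $s-3$ moduli.
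\end{thm}

\begin{proof}
In $\PP^1\times\PP^1$ take the curve $\PP^1\times0$ and the curves
$\sigma\times\PP^1$, $\sigma\in\Sigma$. Blow up $s+1$ general points on the first
curve and two general points on each of the others. The strict transform is a
star-shaped rational tree $C$, with self-intersections $-(s+1)$ at the centre
and $-2$ elsewhere. We have $C\cdot C_i=-1$ for every component, so the
intersection matrix is negative definite. By lemma \ref{vanish}(a),
$H^1(\OO_{mC})=0$ for all $m$. So every nonzero effective cycle supported on $C$
has arithmetic genus $\le0$. By Artin's criterion \cite[Theorem 2.3]{A}, these
two conditions imply that $C$ contracts to a point of a normal projective
surface. Completing at this point gives an ample contraction
$Y_2\to\Spec R_2$.

Let $Y_0$ be the total space of $\OO(C)^{\oplus(d-2)}$ over $Y_2$. By lemma
\ref{vanish}(c), $\OO(-C)$ is globally generated. So $Y_0$ is a closed subscheme
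of some $Y_2\times\mathbb A^N$, and it is projective over
$\Spec R_2\times\mathbb A^N$. An irreducible curve in a fibre is the graph of a
section of $\OO(C)^{\oplus(d-2)}$ over some $C_i$, and such a section is zero.
Hence the Stein factorization contracts the copy of $C$ in the zero section to a
normal point, and is an isomorphism elsewhere. Let $R_\Sigma$ be the complete
local ring of this point; it is normal by excellence. Base change gives an
ample contraction $Y\to\Spec R_\Sigma$ with
$$E=\OO_C(-C)^{\oplus(d-1)}.$$
Its type does not depend on $\Sigma$, so (a) follows from theorem \ref{main}.

Let $Y'$ be the blow-up of $Y$ along $C$. Its only singularities have local
equation $xy=zw$, so it is normal. By lemma \ref{vanish}(c) it maps to the
blow-up of $\m$ in $\Spec R_\Sigma$. This map is birational, and it is finite
because $E$ is ample. So $Y'$ is the normalized blow-up of $\m$, and its closed
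fibre $\PP(E)=C\times\PP^{d-2}$ depends only on the algebra $R_\Sigma$.

This fibre has a unique component $\PP^1\times\PP^{d-2}$ which meets all the
others. It meets them along the divisors $\sigma\times\PP^{d-2}$,
$\sigma\in\Sigma$. The linear system of any one of these divisors recovers the
projection to $\PP^1$, and with it the set $\Sigma$. This proves (b).
\end{proof}

\begin{rem}
In characteristic zero all these singularities are rational by lemma
\ref{vanish}(b), hence Cohen--Macaulay. So the failure of reconstruction
already occurs for rational surface singularities.
\end{rem}

\subsection{Irreducible curves}

When $C\simeq\PP^1$ the type is the pair $(d,e)$, where $e=\deg E\ge d-1$. The
case $e=1$ is the blow-up of a smooth point of a surface, and we exclude it.

\begin{thm}\label{irred}
Let $R$ and $R'$ admit ample contractions of irreducible curves, of types
$(d,e)$ and $(d',e')$ with $e,e'\ge2$. The following are equivalent:
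\begin{enumerate}
\item[(i)] $(d,e)=(d',e')$;
\item[(ii)] $\Dsg(R)$ and $\Dsg(R')$ are equivalent as dg categories;
\item[(iii)] they are equivalent as triangulated categories.
\end{enumerate}
\end{thm}

\begin{proof}
By theorem \ref{main}, only (iii)$\Rightarrow$(i) needs proof. Let $K^\oplus$ be
the Grothendieck group of the triangulated category $\Dsg(R)$ with respect to
direct sums only. It is a module over $\Z[t^{\pm1}]$, with $t$ acting by the
shift $[1]$. Writing $w_l=w_l(d,e)$, we claim that
\begin{equation}\label{ksplit}
K^\oplus\simeq\Z[t^{\pm1}]/(\Phi),\qquad
\Phi=1-\sum_{l=1}^{d-1}w_lt^l=(1+t)^{d-2}\bigl(1-(e-1)t\bigr).
\end{equation}
This suffices. Indeed, the annihilator of $K^\oplus$ then determines the
polynomial $\Phi$, because $\Phi(0)=1$, and $\Phi$ determines $d$ and $e$.

In the present case $H=k\oplus V$ with $V\cdot V=0$. By proposition
\ref{koszul}(b) and the bar construction, $G$ is the free algebra $T(W)$ with
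zero differential, where $W$ has dimension $w_l$ in degree $-l$. Let $X$ be the
image of $G$ in $\Dsg(R)$. The triangle $W\otimes G\to G\to k$ gives
$X\simeq\bigoplus_lX[l]^{\oplus w_l}$, that is, $\Phi\cdot[X]=0$.

Next we show that $[X]$ generates $K^\oplus$. The argument is the usual one for
graded modules over a free algebra, cf.\ \cite{S}. Let $M\in\QQ$. A free algebra
is coherent, so the graded $G$-module $H^*(M)$ is finitely presented. The same
holds for its submodules $H^{\le-m}(M)$, which have finite codimension. Since
$\Tor_2^G=0$, the space $\Tor_1^G(H^{\le-m}(M),k)$ embeds into the
finite-dimensional space $\Tor_1^G(H^*(M),k)$. It is concentrated in degrees
$\le-m$, so it vanishes for large $m$. Then $H^{\le-m}(M)$ is free of finite
rank, and $\tau_{\le-m}M$ is a finite sum of shifts of $G$. By proposition
\ref{koszul}(a) it is isomorphic to $M$ in $\Dsg(R)$. Thus every object of
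$\Dsg(R)$ is a finite sum of shifts of $X$.

Finally, put $h_M=\sum_l\dim H^{-l}(M)\,t^l$. Then $h_G=1/\Phi$, and by the
previous paragraph $\Phi h_M$ is a Laurent polynomial for every $M\in\QQ$. If a
morphism $M\to M'$ has its cone in $\langle S\rangle$, then $h_M-h_{M'}$ is a
Laurent polynomial. So the class of $\Phi h_M$ modulo $\Phi$ depends only on the
isomorphism class of $M$ in $\Dsg(R)$. We obtain a homomorphism of modules
$K^\oplus\to\Z[t^{\pm1}]/(\Phi)$ which sends $[X]$ to $1$. This proves
\eqref{ksplit}.
\end{proof}

\subsection{Varieties of minimal degree}\label{mindeg}

Let $k=\C$. A smooth nondegenerate projective variety $X$ of positive dimension
with $\deg X=\operatorname{codim}X+1\ge2$ is a rational normal scroll, a quadric,
or the Veronese surface in $\PP^5$ (see \cite{EH}). Let $R_X$ be the complete
local ring of the cone over $X$ at its vertex. Put
$$\nu(X)=\begin{cases}
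(\dim X,\deg X)&\text{if $X$ is a scroll},\\
(1,2)&\text{if $X$ is a quadric of odd dimension},\\
(2,2)&\text{if $X$ is a quadric of even dimension},\\
(1,4)&\text{if $X$ is the Veronese surface}.
\end{cases}$$

\begin{cor}
The triangulated categories $\Dsg(R_X)$ and $\Dsg(R_{X'})$ are equivalent if
and only if $\nu(X)=\nu(X')$.
\end{cor}

\begin{proof}
For the scroll $X=S(a_1,\dots,a_r)$, with all $a_i\ge1$, the cone is resolved by
the total space of $\bigoplus\OO_{\PP^1}(-a_i)$. This gives an ample contraction
of type $(r+1,\sum a_i)=(\dim X+1,\deg X)$. So for scrolls the statement is
theorem \ref{irred}.

The other cases reduce to scrolls by known equivalences. By Kn\"orrer
periodicity \cite{Kn}, a quadric can be replaced by $S(2)$ or $S(1,1)$,
according to the parity of its dimension. By Kalck's equivalence \cite{K1}
between $\frac12(1,1,1)$ and $\frac14(1,1)$, the Veronese surface can be
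replaced by $S(4)$.
\end{proof}

For instance, the cones over $S(1,3)$ and $S(2,2)$ are non-isomorphic toric
threefold singularities with equivalent dg singularity categories. The cones
over $S(1,\dots,1,1,3)$ and $S(1,\dots,1,2,2)$ give such a pair in every higher
dimension.

\end{document}
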